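\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\locC}{\mathcal{C}}
\newcommand{\locL}{\mathcal{L}}
\newcommand{\locT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
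\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\sigmat}{\tilde{\sigma}}
\newcommand{\xit}{\tilde{\xi}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Circle Actions and the Support Theorem]{Circle Actions and the Support
Theorem for Lagrangian Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the support theorem of de Cataldo, Kim and Schnell for a
Lagrangian fibration from a K\"ahler symplectic space, possibly singular or
non-compact, to a complex manifold. Every period of a fiber extends to a circle
action on a neighborhood of that fiber. Integration over these circles and cup
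product with classes of degree one act on the direct image complex, and the theorem
follows by linear algebra from a single commutation relation between them. The
existence of the group action and the freeness theorem are reproved on the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a regular compact fiber of an integrable system, the action variables generate
commuting circle actions. Near a singular fiber, only some of these survive. The
purpose of this paper is to show that, for a holomorphic Lagrangian fibration, the
surviving circle actions are enough to determine the shape of the Decomposition
Theorem. This gives a short proof of the Support Theorem of de Cataldo, Kim and
Schnell \cite{dCKS}, including the two theorems on which it rests.

Throughout, $X$ is a K\"ahler holomorphic symplectic space of dimension $2n$. Thus
$X$ is normal, and $X_{\reg}$ carries a holomorphic symplectic form $\sigma$ that
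extends to every resolution. We fix a \emph{Lagrangian fibration} $f\colon X\to B$:
a proper surjective holomorphic map with connected fibers onto a connected complex
manifold of dimension $n$, such that $\sigma$ vanishes on the general fiber. We put
$X_U=f^{-1}(U)$, and the fibers $X_b$ carry their possibly nonreduced structure.
Cohomology has real coefficients.

Hamiltonian flows make the cotangent bundle $T^*B$ act on $X$ over $B$. Let
$\Lambda_b$ be the kernel of $T_b^*B\to\Aut(X_b)$; its elements are the
\emph{periods} at $b$.

\begin{introtheorem}\label{thm:A}
The groups $G_b=T_b^*B/\Lambda_b$ form a smooth family $G\to B$ of commutative
complex Lie groups acting faithfully on $X$ over $B$. The map $T^*B\to G$ is locally
biholomorphic, and each $G_b$ is a meromorphic subgroup of $\Aut(X_b)$.
\end{introtheorem}

This is the family denoted by $G^\circ$ in \cite{dCKS}; see also
Remark~\ref{rem:disconnected}. Let $T_b$ be the maximal compact torus quotient of the
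meromorphic group $G_b$. The definitions are recalled in Section~\ref{sec:douady}.

\begin{introtheorem}[\textbf{The Freeness Theorem}]\label{thm:B}
Pullback along an orbit map $G_b\to X_b$ defines a surjection
$\rho\colon H^1(X_b)\to H^1(T_b)$. Every linear section of $\rho$ makes $H^*(X_b)$
and $H^*(X_b,\IC_X)$, by cup product, into free modules over $H^*(T_b)$.
\end{introtheorem}

The Decomposition Theorem for K\"ahler morphisms \cite{Saito,Mochizuki} says that
\[
  \derR f_*\IC_X\cong\bigoplus_{j\in\ZZ}P_j[-j],\qquad P_j=\bigoplus_Z P_{j,Z}.
\]
Here $Z$ runs over the irreducible closed analytic subsets of $B$, the second sum is
locally finite, and $P_{j,Z}$ is the intersection complex of a local system on a
dense Zariski-open subset of $Z$. One calls $Z$ a \emph{support} if some $P_{j,Z}$ is
nonzero. We state the main theorem in the precise form of \cite[\S\S5--7]{dCKS}.

\begin{introtheorem}[\textbf{The Support Theorem}]\label{thm:C}
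Let $Z$ be a support and let $r=\dim Z$. There are a dense Zariski-open subset
$Z^\circ\subseteq Z$ and local systems $\locC_Z$, $\locT_Z$ on $Z^\circ$ with the
following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P_{j,Z}=0$ for $|j|>r$.
\item $P_{j,Z}\cong\IC_Z\bigl(\locC_Z\otimes\bigwedge^{r+j}\locT_Z\bigr)$ for all $j$.
\item For every $b\in Z^\circ$, we have $\dim T_b=r$, and $(\locT_Z)_b\cong H^1(T_b)$
canonically.
\item The monodromy of $\locC_Z$ is finite. If $\nu\colon Z^\circ\to B$ is the
inclusion, then $\IC_Z(\locC_Z)\cong\nu_*\locC_Z[\dim Z]$, and $\nu_*\locC_Z$ is a
direct summand of $R^{2n}f_*\RR_X$.
\end{enumerate}
\end{introtheorem}

The proof also works over $\QQ$, and for the $\delta$-regular torus fibrations of
\cite[\S5.1]{dCKS}; see Section~\ref{sec:variants}.

No result of \cite{dCKS} is used. Apart from the Decomposition Theorem, the
substantial results that we quote are Fujiki's properness theorem for Douady spaces,
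canonical resolution of singularities, and Takegoshi's torsion-freeness theorem. All
of them are needed in \cite{dCKS} too. We do not need Hopf algebras, mixed Hodge
structures, the relative Hard Lefschetz theorem, Deligne's splitting, the direct image
of the family of groups, or Kaledin's stratification. The paper \cite{dCKS} also
proves freeness for noncommutative groups, compatibly with mixed Hodge structures.
That refinement plays no role here and we do not reprove it.

\subsection{Earlier work}

The support theorem for algebraic abelian fibrations is due to Ng\^o \cite{Ngo10}, and
so is the strategy of playing freeness against a bound on cohomological degrees.
Versions for singular spaces appear in \cite{MS,MM}. For Lagrangian fibrations, the
family of groups was constructed under additional hypotheses on the fibers in
\cite{Markushevich,AF,Kim}, among other places, and in general in \cite{dCKS}. We
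follow \cite{AF,dCKS} in looking for it inside the relative automorphism space.

Ng\^o has pointed out that his argument would be much easier if $T_b$ lifted, up to
isogeny, to a family of abelian varieties acting near $X_b$ \cite{Ngo11}. Such a lift
rarely exists. Our starting point is that real circles do lift, and that they suffice.
Torus actions near singular fibers are a familiar tool for real integrable systems
\cite{Zung}. Splitting an exterior algebra off the cohomology of a space with a torus
action is likewise classical \cite{CR,LO}. The relation \eqref{eq:clifford} below
occurs in \cite[\S4]{dCKS} on the cohomology of a single fiber. What is new here is
that it holds on the complex $\derR f_*\IC_X$ over a neighborhood of $b$, so that it
passes to the $P_{j,Z}$ by functoriality. Other borrowed arguments are credited where
they appear.

\subsection{Outline of the proof}

In Section~\ref{sec:LA}, we recall the action of $T^*B$ and state three dimension
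estimates. In Section~\ref{sec:groups}, we prove Theorem~\ref{thm:A} by extracting
repeated square roots of automorphisms. It follows that each period at $b$ generates a
circle action near $X_b$. We also show that $T_b$ is isogenous to a compact orbit.

In Section~\ref{sec:freeness}, a period $\lambda$ gives an operator $\iota_\lambda$ of
degree $-1$ on the direct image, and a class $c\in H^1(X_b)$ gives an operator of
degree $1$. Their anticommutator is the number $\langle c,\lambda\rangle$. Contracting
a K\"ahler class with the periods produces enough classes $c$ to force freeness.

In Section~\ref{sec:support}, we apply this to the generic stalk of
$\bigoplus_jP_{j,Z}$. It is free over an exterior algebra on at least $2r$ generators,
and it lives in the degrees $-r\le j\le r$. These two facts determine it, and
Theorem~\ref{thm:C} follows. Section~\ref{sec:singular} proves the dimension estimates
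when $X$ is singular.

\section{The Liouville--Arnold action}\label{sec:LA}

\subsection{The action and its orbits}

For a holomorphic $1$-form $\alpha=\sum a_i\,dg_i$ on an open subset of $X$, define a
vector field $\xi_\alpha$ by $\xi_\alpha\contr\sigma=\alpha$. By normality, it extends
across $X_{\sing}$ as a derivation, and so it has a local flow \cite{Kaup}. Let
$t_1,\dots,t_n$ be local coordinates on $B$. The functions $f^*t_i$ Poisson-commute,
because the general fiber is Lagrangian. Hence the fields $\xi_{f^*dt_i}$ commute and
their flows preserve $f$. Since $f$ is proper, the flows are complete. We obtain a
holomorphic action
\[
  T^*B\times_BX\to X,
\]
in which a local $1$-form $\beta$ on $B$ acts by the time-one flow of $\xi_{f^*\beta}$.

Put $K=\IC_X[-\dim X]$, so that $K=\RR_X$ when $X$ is smooth.

\begin{proposition}\label{prop:dim}
The following estimates hold.
\begin{enumerate}[label=\textup{(\roman*)}]
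\item Every fiber $X_b$ has pure dimension $n$, and $\dim(X_b\cap X_{\sing})<n$.
\item Every irreducible closed analytic subset $Z\subseteq B$ has a dense Zariski-open
subset over which all orbits have dimension at least $\dim Z$.
\item $R^if_*K=0$ for $i>2n$, and $R^{2n}f_*K\cong R^{2n}f_*\RR_X$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for $X$ smooth]
Part (i) is Matsushita's theorem \cite{Matsushita}, and it implies (iii). For (ii),
stratify the proper map $f$ \cite[Part~I, \S1.7]{GM}. This gives a smooth dense
Zariski-open subset of $Z$ whose preimage is a union of manifolds, each submersive over
it. For $b$ in this subset and $x\in X_b$, the image of $df_x$ therefore contains the
tangent space to $Z$. If $\xi_{f^*\beta}$ vanishes at $x$, then so does $f^*\beta$, and
hence $\beta(b)$ is conormal to $Z$. So the stabilizer of $x$ has dimension at most
$n-\dim Z$.
\end{proof}

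The general case, including Matsushita's argument, is proved in
Section~\ref{sec:singular}, independently of what lies in between.

We note two consequences. Symplectic singularities are rational and Gorenstein
\cite[Prop.~1.3]{Beauville}, so $X$ is Cohen--Macaulay and $f$ is flat by (i). Next,
$X_{\sing}$ is a union of orbits, so by (i) and (ii) it misses the general fiber. Hence
$f$ is a submersion of manifolds over a dense Zariski-open subset $B^{\sm}\subseteq B$.
For $b\in B^{\sm}$ the action on $X_b$ is locally free. Thus $X_b$ is a compact complex
torus, and $T_b^*B\to\Lie\Aut(X_b)$ is bijective.

\subsection{Discreteness of the periods}

The next lemma is from \cite[\S2.2]{dCKS}. We prove it by taking a trace.

\begin{lemma}\label{lem:trace}
For every $b\in B$, the map $T_b^*B\to\Lie\Aut(X_b)$ is injective.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dim}(i), there are a point $x\in X_b\cap X_{\reg}$ and a germ
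of an $n$-dimensional submanifold $S$ meeting $X_b$ only at $x$. The map
$h=f|_S\colon(S,x)\to(B,b)$ is finite, say of degree $d$. Suppose that
$\xi_{f^*\beta}$ induces the zero derivation of $\shO_X/\mm_b\shO_X$. Then its
coefficients near $x$ lie in $\mm_b\shO_X$, and so $h^*\beta\in\mm_b\Omega^1_{S,x}$. The
trace $\Omega^1_{S,x}\to\Omega^1_{B,b}$ is $\shO_{B,b}$-linear and takes $h^*\beta$ to
$d\cdot\beta$. Therefore $\beta(b)=0$.
\end{proof}

\section{The family of groups}\label{sec:groups}

\subsection{Douady spaces and meromorphic groups}\label{sec:douady}

Since $f$ is proper and flat, the graphs of automorphisms of its fibers form a
Zariski-open subspace $\cA$ of the relative Douady space of $X\times_BX$ over $B$
\cite{Pourcin}, \cite[\S5]{FujikiD}. It is a group space over $B$, with fibers
$\Aut(X_b)$ and unit section $e$. Because $X$ is K\"ahler, each reduced irreducible
component of this Douady space is proper over $B$ \cite[Thm.~5.2]{FujikiD}.

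A subset of a compact complex space is \emph{constructible} if it is a finite Boolean
combination of closed analytic subsets. Such a set has finitely many connected
components, all constructible. By the Chevalley--Remmert theorem, its image under a
holomorphic map of compact complex spaces is constructible.

Let $Y$ be a compact complex space. Following \cite{FujikiA}, we call a subgroup
$H\subseteq\Aut(Y)$ \emph{meromorphic} if its closure $H^*$ in the Douady space of
$Y\times Y$ is a compact analytic set in which $H$ is Zariski-open. A holomorphic map
from $H$ to a compact space $Y'$ is \emph{meromorphic} if its graph is constructible in
$H^*\times Y'$. The \emph{maximal compact torus quotient} of a connected $H$ is the
universal meromorphic homomorphism from $H$ to a compact complex torus.

\subsection{Proof of Theorem~\ref*{thm:A}}

Let $\cA'\subseteq\cA$ be the closure of the part of $\cA$ over $B^{\sm}$. It is a union
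of irreducible components, and we give it the reduced structure. The action defines a
holomorphic map $\eps\colon T^*B\to\cA'$ over $B$. The proof of the next result is a
version in families of the classical argument that a Lie group has no small subgroups.

\begin{proposition}\label{prop:etale}
The map $\eps\colon T^*B\to\cA'$ is locally biholomorphic.
\end{proposition}

\begin{proof}
Translation by a local section of $\cA$ preserves $\cA'$. It is therefore enough to
work at a point $0_b$ of the zero section.

We first construct square roots near $e(b)$. Embed the germ of $\cA$ at $e(b)$ into
$B\times\CC^m$, over $B$, so that $e$ becomes the zero section and $\CC^m$ is the
Zariski tangent space of the fiber. The map $g\mapsto g^2$ extends to a germ
\[
  Q(t,z)=\bigl(t,h(t,z)\bigr),\qquad h(t,0)=0,\qquad \partial_zh(b,0)=2\cdot\id,
\]
which is an automorphism of the germ of $B\times\CC^m$. The descending chain of germs of
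analytic sets $\cA\supseteq Q(\cA)\supseteq Q^2(\cA)\supseteq\cdots$ is stationary, and
so $Q(\cA)=\cA$. Near $(b,0)$, the inverse $Q^{-1}$ fixes $t$ and multiplies $|z|$ by at
most $2/3$. Let $N$ be the intersection of $\cA$ with any sufficiently small product of
balls around $(b,0)$. Then every $g\in N$, say over $t\in B$, is the first term of a
sequence with
\[
  g_0=g,\qquad g_k\in N,\qquad g_{k+1}^2=g_k,\qquad g_k\to e(t).
\]

By Lemma~\ref{lem:trace}, $\eps$ is an immersion at $0_b$. Trivialize $T^*B$ over a
small closed ball around $b$, and choose a norm such that $\eps$ is injective on the
compact set $\{|v|\le2\}$. The compact set $\eps(\{1\le|v|\le2\})$ does not contain
$e(b)$. We take $N$ disjoint from it, and lying over the chosen ball.

Let $g\in N$ lie over $t\in B^{\sm}$. Since $T_t^*B\to\Aut(X_t)$ is open, for large $k$
we have $g_k=\eps(v)$ with $|v|<1$. Then $\eps(2v)=g_{k-1}$ lies in $N$, which forces
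$|2v|<1$. By descending induction, $g\in\eps(\{|v|<1\})$. Taking closures, we get
\[
  \cA'\cap N\subseteq\eps(\{|v|\le1\}).
\]
As $\eps$ is injective on this compact set, it maps the germ of $T^*B$ at $0_b$ onto the
reduced germ $(\cA',e(b))$. Being an immersion, it is an isomorphism of germs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:etale}, $G=\eps(T^*B)$ is open in $\cA'$, and is a connected
manifold that is smooth over $B$. It inherits the group operations and the faithful
action from $\cA$. Let $D$ be the irreducible component of the relative Douady space
containing $G$. Then $D\cap\cA\subseteq\cA'$, so $G_b$ is open in $D_b\cap\Aut(X_b)$. A
locally closed subgroup is closed, and hence $G_b$ is a connected component of
$D_b\cap\Aut(X_b)$. The latter is Zariski-open in $D_b$, which is compact by Fujiki's
theorem. Thus $G_b$ is meromorphic.
\end{proof}

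\begin{corollary}\label{cor:circle}
Every period $\lambda\in\Lambda_b$ extends to a holomorphic $1$-form on a ball $U$
around $b$ whose flow defines a holomorphic action of $\CC/\ZZ$ on $X_U$ over $U$.
\end{corollary}

\begin{proof}
Lift the section $e$ through the local inverse of $\eps$ at $\lambda$. The time-one flow
of the resulting $1$-form is the identity.
\end{proof}

\begin{remark}\label{rem:disconnected}
The group of \cite{dCKS}, whose fibers may be disconnected, is the Zariski-open subset
$G^+\subseteq D\cap\cA$ on which $D\to B$ is smooth. We shall not use it, but its
properties follow from Proposition~\ref{prop:etale} by the formal part of
\cite[\S3]{dCKS}. Indeed, $G^+$ contains $G$, and $G=D$ over $B^{\sm}$, where $G$ is
proper. By density, inversion and translation by local sections of $G^+$ preserve $D$,
hence $G^+$, and the group law is commutative. The graph of the action is Zariski-open
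in the universal family over $D$. Composing this correspondence with itself and
flattening \cite[Lem.~5.1]{FujikiD} shows that the group law is meromorphic. So $G^+$ is
a family of meromorphic groups acting meromorphically, with neutral components $G_b$.
\end{remark}

\subsection{Compact orbits}

We now describe $T_b$ in terms of the action. The second half of the proof is Fujiki's
argument with jets \cite[Prop.~2.7]{FujikiA}, arranged so as to allow reducible and
nonreduced fibers.

\begin{lemma}\label{lem:orbit}
The group $G_b$ has a compact orbit $A\subseteq X_b$. It is a compact complex torus, and
the orbit map induces an isogeny $T_b\to A$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq G_b^*\times X_b\times X_b$ be the universal family. By projecting
from $\Gamma$, we see that orbits and stabilizers are constructible and that orbit maps
are meromorphic. The boundary of an orbit therefore consists of orbits of smaller
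dimension. Hence an orbit $A\cong G_b/H$ of minimal dimension is compact, and so is a
torus. As $H$ has finitely many components, $G_b/H^\circ\to A$ is an isogeny. The map
$G_b\to G_b/H^\circ$ is meromorphic, because its graph is a connected component of the
preimage of the graph of $G_b\to A$.

It remains to show that every meromorphic homomorphism $q\colon G_b\to T'$ to a compact
torus kills $H^\circ$. We prove by induction on the dimension that $q$ kills each closed
connected constructible subgroup $S$ that has a fixed point in $X_b$. Let $\dim S>0$.
There is a fixed point $y$ at which some vector field in $\Lie S$ has a nonzero germ.
Indeed, the open set where all these germs vanish is not all of $X_b$. If it is empty,
take any fixed point. Otherwise take a point of its boundary, which exists since $X_b$
is connected. By Krull's intersection theorem, the representation
\[
  \theta\colon S\to\Aut(R),\qquad R=\shO_{X_b,y}/\mm_y^k,
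\]
is nontrivial for large $k$.

Embed the linear algebraic group $\Aut(R)$ into a Grassmannian of subspaces of
$R\otimes R$, by sending an automorphism to the ideal of its graph. For $g\in S$, the
point $\theta(g)$ is the unique member of this Grassmannian that contains the ideal of
$\Gamma_g\cap(\Spec R\times\Spec R)$. This containment is a closed analytic condition on
the product of $G_b^*$ and the Grassmannian. Thus $\theta$ has a constructible graph,
and $\theta(S)$ is an algebraic subgroup by Chow's theorem.

By induction, $q$ kills the neutral component of $\ker\theta$. A positive multiple of
$q|_S$ therefore descends to a homomorphism $\theta(S)\to T'$ with constructible graph.
This homomorphism is trivial, because $\theta(S)$ is a product of copies of $\CC$ and
$\CC^*$, and every meromorphic map from $\PP^1$ to $T'$ is constant. Since $S$ is
connected, $q(S)=0$.
\end{proof}

\section{Circle actions and freeness}\label{sec:freeness}

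In this section, we fix $b\in B$ and a small ball $U$ around it, which we shrink when
necessary. Let $F$ be either $\RR_X$ or $K$, and put $M=\derR f_*F|_U$.

\subsection{The commutation relation}

By proper base change, a class $c\in H^1(X_b)$ extends to $X_U$. Cup product with it is
a morphism $c\colon M\to M[1]$ in the derived category. These morphisms anticommute and
have square zero.

Let $\lambda\in\Lambda_b$, and let $a,p\colon\CC/\ZZ\times X_U\to X_U$ be the action from
Corollary~\ref{cor:circle} and the projection. Both maps are smooth. Hence $a^*K$ and
$p^*K$ are the same shift of the intersection complex of the product. For either choice
of $F$, there is thus a unique isomorphism $a^*F\cong p^*F$ that is the identity on the
regular locus. Now restrict to the circle $S^1=\RR/\ZZ$. Since $f\circ a=f\circ p$,
pullback and the K\"unneth formula give a morphism
\[
  a^*\colon M\to H^*(S^1)\otimes M=M\oplus M[-1].
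\]
Its first component is the identity, as one sees by restricting to $0\in S^1$. With
$u\in H^1(S^1)$ the generator, we may therefore write
\[
  a^*=1\otimes\id+u\otimes\iota_\lambda,\qquad\iota_\lambda\colon M\to M[-1].
\]

Let $\langle c,\lambda\rangle\in\RR$ be the value of $c$ on an orbit $S^1\to X_U$. It
does not depend on the orbit, because $X_U$ is connected. The morphism $a^*$ carries cup
product with $c$ into cup product with the class
$a^*c=1\otimes c+\langle c,\lambda\rangle\,u\otimes1$. Comparing the coefficients of
$u$, we obtain
\begin{equation}\label{eq:relation}
  \iota_\lambda\circ c+c\circ\iota_\lambda=\langle c,\lambda\rangle\cdot\id_M.
\end{equation}

\subsection{The first cohomology of a fiber}

Pullback along any orbit map $G_b\to X_b$ is the homomorphism
\[
  \rho\colon H^1(X_b)\to H^1(G_b)=\Hom(\Lambda_b,\RR),\qquad c\mapsto\langle c,-\rangle.
\]
As $G_b\to T_b$ has connected fibers, the periods span $H_1(T_b)$, and $H^1(T_b)$ is a
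subspace of $H^1(G_b)$. The next proof shares with \cite[\S4]{dCKS} the idea of
restricting a K\"ahler class to a compact orbit; compare also \cite{AnconaFratila}.

\begin{lemma}\label{lem:H1}
The image of $\rho$ is $H^1(T_b)$.
\end{lemma}

\begin{proof}
Use the orbit $A$ of Lemma~\ref{lem:orbit}. Then $\rho$ becomes the restriction map
$H^1(X_b)\to H^1(A)\cong H^1(T_b)$, and we must show that this is onto. Let
$\omega\in H^2(X_b)$ be a K\"ahler class. Its restriction to $A$ has nonzero top power,
so it is a nondegenerate alternating form on $H_1(A)$. For $\lambda\in\Lambda_b$, the
class $\iota_\lambda\omega\in H^1(X_b)$ restricts on $A$ to the contraction of this form
with $\lambda$. These contractions span $H^1(A)$.
\end{proof}

\subsection{Proof of the Freeness Theorem}

We need one fact from linear algebra.

\begin{lemma}\label{lem:free}
Let $V$ be a graded module over the exterior algebra on generators $c_1,\dots,c_m$ of
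degree $1$. Suppose that there are linear operators $\iota_1,\dots,\iota_m$ of degree
$-1$ on $V$ such that
\begin{equation}\label{eq:clifford}
  \iota_ic_k+c_k\iota_i=\delta_{ik}\cdot\id.
\end{equation}
Then $V$ is free, with a homogeneous basis.
\end{lemma}

\begin{proof}
The subspace $N=\ker c_1$ is stable under $c_i$ and $\iota_i$ for $i\ge2$. By induction,
it has a homogeneous basis over the exterior algebra on $c_2,\dots,c_m$. From
$c_1\iota_1+\iota_1c_1=\id$ and $c_1^2=0$, we see that $V=\iota_1N\oplus N$, and that
$\iota_1\colon N\to\iota_1N$ is bijective with inverse $c_1$. Since $\iota_1$
anticommutes with $c_2,\dots,c_m$, it takes our basis of $N$ to a basis of $V$ over the
full exterior algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is Lemma~\ref{lem:H1}. Put $s=\dim T_b$, and choose periods
$\lambda_1,\dots,\lambda_{2s}$ that give a basis of $H_1(T_b)$. Let
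$c_1,\dots,c_{2s}\in H^1(X_b)$ be the image of the dual basis under the given section of
$\rho$, and put $\iota_i=\iota_{\lambda_i}$. By \eqref{eq:relation}, the relations
\eqref{eq:clifford} hold on the complex $M$. Now apply Lemma~\ref{lem:free} to its stalk
cohomology $H^*(X_b,F)$.
\end{proof}

\section{The support theorem}\label{sec:support}

\subsection{Operators on the summands}

Let $Z$ be a support. Choose a smooth dense Zariski-open subset $Z^\circ\subseteq Z$
such that:
\begin{enumerate}
\item $P_{j,Z}|_{Z^\circ}=\locL_j[\dim Z]$ for local systems $\locL_j$;
\item $f$ is a stratified topological fiber bundle over $Z^\circ$;
\item $\dim T_b\ge r$ for every $b\in Z^\circ$.
\end{enumerate}
The first two conditions are achieved by stratifying $f$. The third comes from
Proposition~\ref{prop:dim}(ii), because $\dim T_b$ is the dimension of an orbit by
Lemma~\ref{lem:orbit}. Let $\locL=\bigoplus_j\locL_j$, graded by $j$.

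Over an open set $U\subseteq B$, a morphism $\derR f_*K|_U\to\derR f_*K|_U[k]$ induces
morphisms $P_j|_U\to P_{j+k}|_U$ on perverse cohomology. They respect the decomposition
by supports, since there are no nonzero morphisms between intersection complexes whose
supports have no irreducible component in common. We thus get an operator of degree $k$
on $\locL|_{Z^\circ\cap U}$. This construction respects linear combinations,
composition and restriction. In particular, cup product defines a morphism of local
systems
\begin{equation}\label{eq:cup}
  R^1f_*\RR_X|_{Z^\circ}\to\mathscr{E}nd(\locL),
\end{equation}
and the relation \eqref{eq:relation} holds on every stalk of $\locL$. We define
$\locT_Z$ to be the image of \eqref{eq:cup}, and we put $\locC_Z=\locL_{-r}$.

\subsection{Proof of the Support Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $\dim X-\dim Z=2n-r$, the sheaf $\shH^{i-\dim Z}P_{j,Z}$ is a direct summand of
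$R^{2n+i+j-r}f_*K$. By Proposition~\ref{prop:dim}(iii), it vanishes for $i+j>r$. Taking
$i=0$ gives $\locL_j=0$ for $j>r$. Verdier duality gives $\locL_{-j}\cong\locL_j^\vee$,
and (a) follows.

Taking $j=r$, we see that the only nonzero cohomology sheaf of $P_{r,Z}$ can be the
lowest one. This sheaf is $\nu_*\locL_r$, and it is a direct summand of
$R^{2n}f_*K\cong R^{2n}f_*\RR_X$. Over $Z^\circ$, the monodromy of the latter permutes
the basis given by the irreducible components of a fiber. Hence $\locL_r$ has finite
monodromy. It is therefore self-dual, so $\locC_Z\cong\locL_r$. This proves (d).

Now fix $b\in Z^\circ$. Let $V\ne0$ be the stalk of $\locL$ at $b$, and let
$s=\dim T_b\ge r$. The operators $c_1,\dots,c_{2s}$ and $\iota_1,\dots,\iota_{2s}$ from
the proof of Theorem~\ref{thm:B} act on $V$ and satisfy \eqref{eq:clifford}. By
Lemma~\ref{lem:free}, $V$ is free over the exterior algebra on the $c_i$. A basis
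element of degree $j$ generates nonzero elements in the degrees $j$ and $j+2s$, so (a)
gives $-r\le j$ and $j+2s\le r$. Therefore $s=r$ and $j=-r$, which means that
\begin{equation}\label{eq:V}
  V=\bigwedge\langle c_1,\dots,c_{2r}\rangle\otimes V_{-r}.
\end{equation}

We claim that each $c\in\ker\rho$ acts as zero on $V$. Let $v\in V_{-r}$, and use
\eqref{eq:V} to write $cv=\sum_kc_kv_k$ with $v_k\in V_{-r}$. The operator $\iota_i$
kills $V_{-r}$ for degree reasons, and it anticommutes with $c$ by
\eqref{eq:relation}. Applying it to both sides gives $0=v_i$. So $c$ kills $V_{-r}$.
Since $c$ anticommutes with the $c_k$, it kills all of $V$.

By the claim and \eqref{eq:V}, the kernel of $H^1(X_b)\to\End(V)$ is exactly
$\ker\rho$. Thus $\rho$ induces an isomorphism $(\locT_Z)_b\cong H^1(T_b)$, and (c) is
proved. Finally, the sections of $\locT_Z$ are anticommuting operators on $\locL$, so
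they define morphisms
\[
  \bigwedge\nolimits^{r+j}\locT_Z\otimes\locC_Z\to\locL_j.
\]
By \eqref{eq:V}, these are bijective on every stalk. This proves (b).
\end{proof}

\subsection{Rational coefficients and other torus fibrations}\label{sec:variants}

In Sections~\ref{sec:freeness} and~\ref{sec:support}, real coefficients were needed only
for the K\"ahler class in Lemma~\ref{lem:H1}. That lemma and
Proposition~\ref{prop:dim}(iii) concern maps defined over $\QQ$, so they hold over
$\QQ$. The same is then true of Theorems~\ref{thm:B} and~\ref{thm:C}.

In \cite[\S5.1]{dCKS}, the theorem is also stated in the following setting. The map
$f\colon X\to B$ is a proper surjection from a K\"ahler manifold to a complex manifold,
with connected fibers of dimension $n$. A smooth family of $n$-dimensional commutative
meromorphic subgroups $G_b\subseteq\Aut(X_b)$ is given, and the locus where
$\dim T_b\le k$ has codimension at least $n-k$ for all $k$. Our proof covers this case,
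with $r=n-\codim Z$, after passing to neutral components. Corollary~\ref{cor:circle}
holds with $\Lie(G/B)$ in place of $T^*B$, because the relative exponential map is
locally biholomorphic. Condition (3) on $Z^\circ$ follows from the hypothesis on
codimensions, and Proposition~\ref{prop:dim}(iii) is obvious. Lemma~\ref{lem:orbit} and
the arguments after it use nothing else about the fibration.

\section{Singular Lagrangian fibrations}\label{sec:singular}

It remains to prove Proposition~\ref{prop:dim} in general. Let $\mu\colon\Xt\to X$ be
the canonical resolution \cite[\S13]{BM}, put $\ft=f\circ\mu$, and let $\sigmat$ be the
extension of $\sigma$ to $\Xt$. Over a relatively compact open set, $\mu$ is a finite
sequence of blow-ups, and isomorphisms between open subsets of $X$ lift through the
sequence and preserve its centers. Consequently, $\Xt$ is K\"ahler near each fiber of
$\ft$, and each $\xi_\alpha$ lifts to a vector field $\xit_\alpha$. By density,
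\begin{equation}\label{eq:lift}
  \xit_\alpha\contr\sigmat=\mu^*\alpha.
\end{equation}

\subsection{Isotropy of the fibers}

The first lemma is Matsushita's argument \cite{Matsushita}, which is used in the same
way in \cite{Schwald} and \cite[\S7.1]{dCKS}.

\begin{lemma}\label{lem:isotropic}
The form $\sigmat$ vanishes on every complex submanifold of a fiber of $\ft$.
\end{lemma}

\begin{proof}
After shrinking $B$, we may assume that $\Xt$ is K\"ahler. As $X$ has rational
singularities and trivial canonical sheaf,
$\derR\mu_*\shO_{\Xt}\cong\derR\mu_*\omega_{\Xt}$. By \cite{Takegoshi}, the higher
direct images of the canonical sheaf under a proper surjection from a connected K\"ahler
manifold are torsion-free. Hence $R^2\ft_*\shO_{\Xt}$ is torsion-free. The conjugate of
$\sigmat$ defines a section of this sheaf. The section vanishes generically, because the
general fiber is isotropic, and so it is zero.

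Let $W$ be a K\"ahler resolution of an irreducible closed analytic subset of a fiber.
The pullback of $\sigmat$ to $W$ is a holomorphic form whose conjugate is zero in
$H^2(W,\shO_W)$, so it vanishes. Given a connected submanifold of a fiber, apply this to
its Zariski closure.
\end{proof}

The next lemma takes the place of Kaledin's stratification \cite{Kaledin} and of the
induction over its strata in \cite{Schwald,dCKS}.

\begin{lemma}\label{lem:half}
Let $Y\subseteq X$ be a closed analytic subset preserved by all isomorphisms between
open subsets of $X$. Then $2\dim(Y\cap X_b)\le\dim Y$ for every $b\in B$.
\end{lemma}

\begin{proof}
Let $W\subseteq Y\cap X_b$ be a small connected submanifold, of dimension $m$. Choose
functions $g_1,\dots,g_m$ near $W$ in $X$ that restrict to coordinates on $W$. We claim
that, at some point of $W$, the vectors $\xi_{dg_1},\dots,\xi_{dg_m}$ in the Zariski
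tangent space of $X$ are linearly independent modulo the tangent space of $W$.

Suppose not. After replacing $W$ by an open subset on which their rank modulo $TW$ is
constant, we find a form $\alpha=\sum a_i\,dg_i$ such that $\alpha|_W$ is nowhere zero
and $\xi_\alpha$ is tangent to $W$. The flow of $\xit_\alpha$ then preserves the smooth
locus $\tilde W$ of the reduced space $\mu^{-1}(W)$. By \eqref{eq:lift} and
Lemma~\ref{lem:isotropic}, $\mu^*\alpha$ vanishes on $\tilde W$. But $\tilde W\to W$ is
a submersion somewhere, since $\mu$ is proper and surjective. This contradiction proves
the claim.

Moving $W$ by the flows of $\xi_{dg_1},\dots,\xi_{dg_m}$ in succession now gives an
immersion of a nonempty open subset of $\CC^m\times W$ into $Y$. Hence $2m\le\dim Y$.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:dim}}

The use of a fixed point on the resolution in (ii) follows \cite[\S7.3]{dCKS}, and the
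spectral sequence in (iii) follows \cite[Prop.~3.3]{MM}.

\begin{proof}
(i) Every irreducible component of a fiber has dimension at least $n$. Now apply
Lemma~\ref{lem:half} to $Y=X$ and to $Y=X_{\sing}$.

(ii) Suppose that $\xi_{f^*\beta}$ vanishes at $x$. If we blow up an ideal $I$ that is
invariant under the flow, then the fiber over $x$ is a nonempty closed subvariety of
$\PP(I/\mm_xI)$, and the flow acts on it through a linear one-parameter group. By
Borel's theorem, there is a fixed point in this fiber. Repeating the argument, we find a
zero of $\xit_{f^*\beta}$ in $\mu^{-1}(x)$. By \eqref{eq:lift}, the form $\ft^*\beta$
vanishes at that point. The proof for smooth $X$ now applies, with a stratification of
$\ft$ in place of $f$.

(iii) Consider the spectral sequence
\[
  E_2^{p,k}=H^p(X_b,\shH^kK)\Longrightarrow H^{p+k}(X_b,K).
\]
We have $\shH^0K=\RR_X$ by normality. For $k>0$, let $Y_k$ be the closure of the support
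of $\shH^kK$. The support condition for the intersection complex gives $\dim Y_k<2n-k$.
By Lemma~\ref{lem:half}, the \emph{real} dimension of $Y_k\cap X_b$ is also less than
$2n-k$. So $E_2^{p,k}=0$ when $k>0$ and $p+k\ge2n$. Together with (i), this shows that
$H^i(X_b,K)=0$ for $i>2n$, and that $H^{2n}(X_b)\to H^{2n}(X_b,K)$ is surjective.

Near $X_b$, the Decomposition Theorem for $\mu$ makes $K$ a direct summand of
$\derR\mu_*\RR_{\Xt}$ with the same $\shH^0$. Hence $\RR_X\to\derR\mu_*\RR_{\Xt}$
factors through $K$. For injectivity, it is therefore enough to show that
$\mu^*\colon H^{2n}(X_b)\to H^{2n}(\Xt_b)$ is injective. A nonzero class $\gamma$ has
nonzero integral over some irreducible component $C$ of $X_b$. Let $\tilde C$ be an
irreducible component of $\mu^{-1}(C)$ that maps onto $C$, say of dimension $n+d$, and
let $\tilde\omega$ be a K\"ahler class near $\Xt_b$. Then
\[
  \int_{\tilde C}\mu^*\gamma\cup\tilde\omega^d=v\cdot\int_C\gamma\ne0,
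\]
where $v>0$ is the integral of $\tilde\omega^d$ over a general fiber of
$\tilde C\to C$.
\end{proof}

\end{document}
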